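\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\di}{\mathrm{d}}
\newcommand{\Sc}{\mathbf{S}^{\mathrm{const}}}
\newcommand{\Ss}{\mathbf{S}^{\mathrm{step}}}
\newcommand{\LL}{\mathscr{L}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Law}{Law}

\title[A short proof of the support theorem]{A short proof of the support theorem for L\'evy driven SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Kulik's support theorem for SDEs with jumps, under its original assumptions. The main inclusion follows by optional stopping from one bounded submartingale, which is built from an explicit barrier function.
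\end{abstract}

\maketitle

\section{Introduction}

This note gives a short proof of the support theorem for It\^o SDEs with jumps. The model for such results is the theorem of Stroock and Varadhan \cite{SV} for diffusions. Equations with jumps were treated by Kunita \cite{Kunita}, Simon \cite{Simon} and Ishikawa \cite{Ishikawa}. Simon settled the case of absolutely integrable small jumps (`Type I'). He handled the opposite case (`Type II') under extra assumptions on the L\'evy measure, and conjectured the general answer \cite[Remark 3.3(c)]{Simon}; for Marcus equations see also \cite{Simon1d,SimonPvar}. The conjecture was proved by Kulik \cite{Kulik}, and we know of no other proof in the same generality.

The difficult half of the theorem says that the solution stays close to any `skeleton' path $\phi$ with positive probability. In \cite{Kulik} this is obtained by changing the intensity of the small jumps, which gives an estimate between consecutive jumps of $\phi$, and then chaining these estimates together. We derive it instead from It\^o's formula for the single function
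$$
F(t,x)=\big(\rho_t^2-|x-\phi_t|^2\big)_+^3 ,
$$
which is positive exactly in a tube of radius $\rho_t$ around $\phi$. After conditioning on the large jumps, $F$ produces a bounded submartingale on the whole time interval. This submartingale starts at a positive value and vanishes when the solution leaves the tube, so staying in the tube has positive probability.

Barriers of this shape are classical in the proofs of the strong maximum principle and of growth lemmas for parabolic equations, see \cite{KS} and \cite[Chapter II]{Lieberman}; for barrier arguments with integro-differential operators see \cite{Ciomaga}. Our contribution is the observation that such a barrier works for an arbitrary L\'evy measure and yields the full support theorem.

Section \ref{s2} states the theorem and compares the two proofs. Section \ref{s3} proves the theorem, apart from one deterministic inequality (Lemma \ref{key}), which is verified in Section \ref{s4}.

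\section{Main result}\label{s2}

\subsection{Preliminaries}
Let $\mu$ be a measure on $\R^d$ with $\int(|u|^2\wedge1)\,\mu(\di u)<\infty$. Let $N$ be a Poisson point measure (PPM) on $\R^d\times[0,\infty)$ with intensity $\mu(\di u)\di t$, and let $\wt N$ be its compensated version. We study the equation
\begin{equation}\label{SDE}
\di X_t=b(X_t)\,\di t+\int_{|u|\le1}c(X_{t-},u)\wt N(\di u,\di t)+\int_{|u|>1}c(X_{t-},u)N(\di u,\di t)
\end{equation}
in $\R^m$, with $X_0=x_0$. Here $c(x,u)=\sigma(x)u+r(x,u)$ with a Borel function $r$. The assumptions are those of \cite{Kulik}.

\smallskip
$\mathbf H_1.$ Both $b:\R^m\to\R^m$ and $\sigma:\R^m\to\R^{m\times d}$ are Lipschitz.

\smallskip
$\mathbf H_2.$ For some $C,\beta>0$ we have $\int_{|u|\le1}|u|^\beta\mu(\di u)<\infty$ and, for all $x,y,u$,
$$
|r(x,u)-r(y,u)|\le C|x-y||u|^\beta,\qquad |r(x_0,u)|\le C|u|^\beta .
$$

They guarantee that \eqref{SDE} has a unique strong solution \cite[Theorem IV.9.1]{IW}. Since $c(x,0)=0$, an atom of $\mu$ at the origin affects neither $X$ nor the classes of paths defined below, and we take $\mu(\{0\})=0$.

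Fix $T>0$. We write $\Law(X)$ for the law of $X$ in the space $\D([0,T],\R^m)$ of c\`adl\`ag paths with the Skorokhod metric
$$
d(\phi,\psi)=\inf_\lambda\Big(\sup_{s<t}\Big|\log\frac{\lambda_t-\lambda_s}{t-s}\Big|+\sup_{t}|\phi_{\lambda_t}-\psi_t|\Big),
$$
where $\lambda$ ranges over the increasing homeomorphisms of $[0,T]$. The support of a Borel measure is the set of points all of whose neighbourhoods have positive measure.

\subsection{The main statement}
Put $J(x,B)=\mu\{u:x+c(x,u)\in B\}$ for Borel sets $B\subset\R^m$. A pair $(x,y)$ is \emph{admissible} if $y\in\supp J(x,\cdot)$. The \emph{integrability subspace} of $\mu$ is
$$
L=\Big\{\ell\in\R^d:\int_{|u|\le1}|\ell\cdot u|\,\mu(\di u)<\infty\Big\},
$$
and $u_L$ denotes the orthogonal projection of $u$ on $L$. Set
$$
q(x,u)=\sigma(x)u_L+r(x,u),\qquad \wt b(x)=b(x)-\int_{|u|\le1}q(x,u)\,\mu(\di u).
$$
The function $|u_L|+|u|^\beta$ is $\mu$-integrable on the unit ball, so $\wt b$ is well defined and Lipschitz.

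Let $\Ss$ be the class of c\`adl\`ag paths $\phi$ on $[0,T]$ that satisfy
\begin{equation}\label{skeleton}
\phi_t=x_0+\int_0^t\big(\wt b(\phi_s)+\sigma(\phi_s)f_s\big)\,\di s+\sum_{t_k\le t}(\phi_{t_k}-\phi_{t_k-})
\end{equation}
for some step function $f:[0,T]\to L^\perp$ and some times $0<t_1<\dots<t_K<T$, $K\ge0$, with all the pairs $(\phi_{t_k-},\phi_{t_k})$ admissible. Let $\Sc\subset\Ss$ be the subclass given by constant functions $f$. A bar denotes closure in the metric $d$.

\begin{theorem}[Kulik {\cite[Theorem 2.1]{Kulik}}]\label{thm}
Under $\mathbf H_1$ and $\mathbf H_2$, for every $T>0$,
$$
\supp\Law(X)=\overline{\Sc}=\overline{\Ss}.
$$
\end{theorem}

\subsection{Discussion: comparison with the original proof}
The proof in \cite{Kulik} that $\Ss$ lies in the support has five parts:
\begin{itemize}
\item[(a)] a separation argument, which finds a new jump intensity producing a prescribed drift in $L^\perp$;
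\item[(b)] a stability estimate for an auxiliary SDE driven by the new noise;
\item[(c)] Skorokhod's theorem on the equivalence of laws of PPMs, with a bound on the density;
\item[(d)] a chain of conditional estimates along the jumps of $\phi$;
\item[(e)] a stability estimate for skeletons whose jump times are perturbed.
\end{itemize}
Here (b) and (c) do not occur. The barrier only sees $\int|\ell\cdot u|\,\mu(\di u)$, so no drift has to be produced, and (a) is replaced by its dual form \eqref{shell}, which is immediate from compactness. Part (d) becomes the fact that the barrier does not decrease at the prescribed jumps. Part (e) is not needed because the barrier inequality survives a small change of the speed of time. Types I and II are treated together, and no earlier support or small deviation theorem is used.

Several ingredients are borrowed. The proof of the easy inclusion is the truncation argument of \cite{Simon,Kulik}. Conditioning on the large jumps, choosing the tolerances backwards in time, and using a piecewise linear time change all appear in \cite{Kulik}.

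\section{Proof of Theorem \ref{thm}}\label{s3}

As $\Sc\subset\Ss$ and the support is closed, it suffices to show that
$$
\supp\Law(X)\subset\overline{\Sc}\qquad\text{and}\qquad\Ss\subset\supp\Law(X).
$$
For $\eta\in(0,1)$ put
$$
\upsilon_\eta=\int_{\eta\le|u|\le1}(u-u_L)\,\mu(\di u)\in L^\perp,\qquad q_\eta(x)=\int_{|u|<\eta}q(x,u)\,\mu(\di u),
$$
and $b_\eta=\wt b+q_\eta-\sigma\upsilon_\eta$. Since $c(x,u)=\sigma(x)(u-u_L)+q(x,u)$, equation \eqref{SDE} reads
\begin{equation}\label{split}
\di X_t=b_\eta(X_t)\,\di t+\int_{|u|<\eta}c(X_{t-},u)\wt N(\di u,\di t)+\int_{|u|\ge\eta}c(X_{t-},u)N(\di u,\di t).
\end{equation}
By $\mathbf H_1$, $\mathbf H_2$ and dominated convergence, there are constants $\kappa_\eta$, tending to $0$ as $\eta\to0$, such that
\begin{equation}\label{small}
\int_{|u|<\eta}|q(x,u)|\,\mu(\di u)\le\kappa_\eta(1+|x|),\qquad\int_{|u|<\eta}|c(x,u)|^2\mu(\di u)\le\kappa_\eta(1+|x|)^2 .
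\end{equation}

\subsection{The first inclusion}
Let $X^\eta$ solve
$$
\di X^\eta_t=\big(\wt b(X^\eta_t)-\sigma(X^\eta_t)\upsilon_\eta\big)\,\di t+\int_{|u|\ge\eta}c(X^\eta_{t-},u)N(\di u,\di t),\qquad X_0^\eta=x_0 .
$$
Almost surely it satisfies \eqref{skeleton} with $f\equiv-\upsilon_\eta$ and finitely many jumps. The set of non-admissible pairs is Borel, being the union of the sets $\{x:J(x,B)=0\}\times B$ over the open balls $B$ with rational centre and radius. By the compensation formula, the expected number of non-admissible jumps of $X^\eta$ is at most
$$
\E\int_0^TJ\big(X^\eta_{t-},\R^m\setminus\supp J(X^\eta_{t-},\cdot)\big)\,\di t=0 .
$$
Thus $X^\eta\in\Sc$ a.s. It remains to check that $\sup_{t\le T}|X_t-X^\eta_t|\to0$ in probability as $\eta\to0$, for then $X\in\overline{\Sc}$ a.s.

The probability that $N$ has an atom in $\{|u|>R\}\times[0,T]$ tends to $0$ as $R\to\infty$, so we may assume that $\mu$ has bounded support. With $\hat b=b+\int_{|u|>1}c(\cdot,u)\mu(\di u)$, the two equations become
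\begin{align*}
\di X_t&=\hat b(X_t)\,\di t+\int_{\R^d}c(X_{t-},u)\wt N(\di u,\di t),\\
\di X^\eta_t&=(\hat b-q_\eta)(X^\eta_t)\,\di t+\int_{|u|\ge\eta}c(X^\eta_{t-},u)\wt N(\di u,\di t).
\end{align*}
Now $\hat b$ and $x\mapsto c(x,\cdot)\in L^2(\mu)$ are Lipschitz. Together with \eqref{small}, this bounds $\E\sup_{t\le T}(|X_t|^2+|X_t^\eta|^2)$ uniformly in $\eta$. Subtracting the equations and using Doob's inequality and \eqref{small}, we get for $D_t=\E\sup_{s\le t}|X_s-X_s^\eta|^2$
$$
D_t\le C'\int_0^tD_s\,\di s+C'(\kappa_\eta+\kappa_\eta^2),
$$
with $C'$ independent of $\eta$. Gronwall's inequality gives $D_T\to0$.

\subsection{The second inclusion}
Fix $\eps\in(0,1)$ and $\phi\in\Ss$, with $f$ and $t_1,\dots,t_K$ as in \eqref{skeleton}. We show that $\P(d(\phi,X)\le2\eps)>0$. Write $v_t(x)=\wt b(x)+\sigma(x)f_t$, and let $\Lambda$ be a common Lipschitz constant of the maps $v_t$.

\medskip
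\emph{Step 1: the barrier.} We define a c\`adl\`ag radius $\rho_t$ backwards in time. Put $\rho_T=\eps$, and let $\dot\rho_t=(\Lambda+1)\rho_t$ away from the points $t_k$. Once $\rho_{t_k}$ is known, consider for $n\ge1$ the set of all $u$ with $|u|\ge1/n$ such that
$$
|x+c(x,u)-\phi_{t_k}|\le\tfrac12\rho_{t_k}\quad\text{whenever}\quad|x-\phi_{t_k-}|\le1/n .
$$
These sets increase with $n$. Since $c$ is continuous in $x$, they are Borel, and their union contains
$$
\big\{u\ne0:|\phi_{t_k-}+c(\phi_{t_k-},u)-\phi_{t_k}|<\tfrac12\rho_{t_k}\big\},
$$
which has positive measure by admissibility. Choose $n\ge2/\rho_{t_k}$ for which the set has positive measure, call this set $U_k$, and put $\rho_{t_k-}=1/n$. The resulting function $\rho$ is increasing, $0<\rho_0\le\rho_t\le\eps$, and $U_k\subset\{|u|\ge\rho_0\}$.

Define
$$
V(t,x)=\rho_t^2-|x-\phi_t|^2,\qquad F(t,x)=\big(V(t,x)_+\big)^3\in[0,1].
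$$
Then
\begin{equation}\label{jump}
F\big(t_k,x+c(x,u)\big)\ge F(t_k-,x),\qquad x\in\R^m,\ u\in U_k .
\end{equation}
Indeed, if the right-hand side is not zero, then $|x-\phi_{t_k-}|<\rho_{t_k-}$, and hence $V(t_k,x+c(x,u))\ge\frac34\rho_{t_k}^2\ge\rho_{t_k-}^2\ge V(t_k-,x)$.

Between the large jumps, \eqref{split} is governed by the operator
$$
\LL_\eta G(x)=\nabla G(x)\cdot b_\eta(x)+\int_{|u|<\eta}\big[G(x+c(x,u))-G(x)-\nabla G(x)\cdot c(x,u)\big]\mu(\di u).
$$
The counterpart of \eqref{jump} for this operator is the next lemma, proved in Section \ref{s4}.

\begin{lemma}[The Key Lemma]\label{key}
There exist $\eta\in(0,\rho_0]$, $\gamma\in(0,\eps]$ and $\theta\in[0,\infty)$ such that
$$
a\,\partial_tF(t,x)+\LL_\eta F(t,x)+\theta F(t,x)\ge0
$$
for all $a\in[e^{-\gamma},e^\gamma]$, all $x\in\R^m$, and all but finitely many $t\in[0,T]$.
\end{lemma}

\emph{Step 2: the large jumps.} Take $\eta,\gamma,\theta$ from the lemma, and a number $\delta>0$ so small that the intervals $I_k=(t_k-\delta,t_k+\delta)$ are disjoint subsets of $(0,T)$. Let $\Omega_0$ be the event that $N$ has exactly $K$ atoms in $\{|u|\ge\eta\}\times[0,T]$, one atom $(\xi_k,\tau_k)$ in each set $U_k\times I_k$. Then
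$$
\P(\Omega_0)=e^{-T\mu(|u|\ge\eta)}\prod_{k=1}^K2\delta\mu(U_k)>0 .
$$
On $\Omega_0$, let $\lambda$ be the piecewise linear function with nodes $\lambda_0=0$, $\lambda_{\tau_k}=t_k$, $\lambda_T=T$. Its slopes tend to $1$ uniformly as $\delta\to0$. We fix $\delta$ so that they all lie in $[e^{-\gamma},e^\gamma]$.

From now on we work under $\P_0=\P(\cdot\,|\,\Omega_0)$. We use the natural filtration of $N$, enlarged at time $0$ by all the atoms with $|u|\ge\eta$ and augmented as usual. Thus $\xi_k$, $\tau_k$ and $\lambda$ are known at time $0$. By independence, the restriction of $N$ to $\{|u|<\eta\}$ is still a PPM with the same intensity in this filtration. Equation \eqref{split} remains valid, since its compensated integral is a limit in probability of pathwise integrals over $\{\zeta<|u|<\eta\}$, $\zeta\to0$.

\medskip
\emph{Step 3: the submartingale.} Put $Y_t=e^{\theta t}F(\lambda_t,X_t)$. This is a $C^2$ function of $(t,\rho_{\lambda_t},\phi_{\lambda_t},X_t)$. The first three components are known at time $0$, are piecewise $C^1$, and can jump only at the times $\tau_k$. It\^o's formula gives
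$$
Y_t=\rho_0^6+M_t+\int_0^te^{\theta s}\big(\dot\lambda_s\,\partial_tF+\LL_\eta F+\theta F\big)(\lambda_s,X_s)\,\di s+\sum_{\tau_k\le t}(Y_{\tau_k}-Y_{\tau_k-}),
$$
where $M$ is a local martingale with $M_0=0$, namely an integral against $\wt N$ over $\{|u|<\eta\}$. The integrand is non-negative by Lemma \ref{key}, and the terms of the sum are non-negative by \eqref{jump}. As $0\le Y\le e^{\theta T}$, it follows that $Y$ is a submartingale.

Let $\tau=\inf\{t\le T:Y_t=0\}$, with $\inf\varnothing=\infty$. By right continuity, $Y_\tau=0$ on $\{\tau\le T\}$, so optional stopping yields
$$
\rho_0^6\le\E_0Y_{\tau\wedge T}\le e^{\theta T}\,\P_0(\tau>T).
$$
If $\tau>T$, then $|X_t-\phi_{\lambda_t}|<\rho_{\lambda_t}\le\eps$ for all $t\le T$, and so $d(\phi,X)\le\gamma+\eps\le2\eps$. Therefore
$$
\P\big(d(\phi,X)\le2\eps\big)\ge\rho_0^6\,e^{-\theta T}\,\P(\Omega_0)>0 .
$$
Since $\eps$ is arbitrary, $\phi\in\supp\Law(X)$. \qed

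\section{Proof of the Key Lemma}\label{s4}

The proof rests on an elementary inequality: for $y>0$ and $h\in\R$,
\begin{equation}\label{cube}
\Psi(y,h):=(y+h)_+^3-y^3-3y^2h\ \ge\ \max\big(0,\,3y^2|h|-y^3\big).
\end{equation}
The bound $\Psi\ge0$ is convexity. For $h\le0$ the other bound follows by dropping $(y+h)_+^3$. For $h>0$ we have $\Psi-(3y^2h-y^3)=h^3+y(3h^2-3hy+y^2)\ge0$.

\medskip
\emph{Choice of the constants.} By \eqref{small} we can choose $\eta\in(0,\rho_0]$ such that
\begin{equation}\label{eta}
\int_{|u|<\eta}\big(2|q(x,u)|+|c(x,u)|^2\big)\mu(\di u)\le\tfrac12\rho_0^2\qquad\text{for }|x|\le1+\sup_t|\phi_t| .
\end{equation}
Put $\Gamma=|\upsilon_\eta|+\sup_t|f_t|$. There is a shell $W=\{\zeta<|u|<\eta\}$, with $\zeta>0$, such that
\begin{equation}\label{shell}
\int_W|\ell\cdot u|\,\mu(\di u)\ge\Gamma|\ell|,\qquad\ell\in L^\perp .
\end{equation}
Indeed, the integral is continuous and homogeneous in $\ell$. By the definition of $L$, it increases to $\infty$ as $\zeta\downarrow0$ for every non-zero $\ell\in L^\perp$. The open sets on which it exceeds $\Gamma$ thus form an increasing cover of the compact unit sphere of $L^\perp$, and one of them contains the sphere. (If $L^\perp=\{0\}$, any $\zeta$ will do.) We set $\theta=\mu(W)<\infty$.

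Exclude from now on the finitely many $t$ at which $\rho$, $\phi$ or $f$ jumps, and write $z=x-\phi_t$. Then
$$
\partial_tV=2(\Lambda+1)\rho_t^2+2z\cdot v_t(\phi_t),
$$
which is bounded on the tube $\{V>0\}$. Choose $\gamma\in(0,\eps]$ such that
\begin{equation}\label{gamma}
|(a-1)\,\partial_tV|\le\rho_0^2\qquad\text{on }\{V>0\},\quad a\in[e^{-\gamma},e^\gamma].
\end{equation}

\medskip
\emph{Verification.} If $V(t,x)\le0$, then $F$ and its first derivatives vanish at $(t,x)$. The expression in the lemma equals $\int_{|u|<\eta}F(t,x+c(x,u))\mu(\di u)$, which is non-negative.

Suppose that $V=V(t,x)>0$, so that $|z|<\rho_t<1$. Let $\ell$ be the orthogonal projection of $\sigma(x)^{\top}z$ on $L^\perp$, and put $g(u)=2z\cdot q(x,u)+|c(x,u)|^2$. By \eqref{eta},
$$
\int_{|u|<\eta}|g|\,\di\mu\le\tfrac12\rho_0^2 .
$$
From $c=\sigma(u-u_L)+q$ and $b_\eta=v_t-\sigma(f_t+\upsilon_\eta)+q_\eta$ we obtain
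\begin{align*}
h(u)&:=V(t,x+c(x,u))-V(t,x)=-2\,\ell\cdot u-g(u),\\
\LL_\eta V&=-2z\cdot v_t(x)+2\,\ell\cdot(f_t+\upsilon_\eta)-\int_{|u|<\eta}g\,\di\mu .
\end{align*}
Using \eqref{shell} and the bound $z\cdot(v_t(x)-v_t(\phi_t))\le\Lambda\rho_t^2$, we deduce
$$
\int_W|h|\,\di\mu\ge2\Gamma|\ell|-\tfrac12\rho_0^2,\qquad
\partial_tV+\LL_\eta V\ge2\rho_t^2-2\Gamma|\ell|-\tfrac12\rho_0^2 .
$$
The terms with $\Gamma$ cancel in the sum, and \eqref{gamma} gives
\begin{equation}\label{sum}
a\,\partial_tV+\LL_\eta V+\int_W|h|\,\di\mu\ge0 .
\end{equation}
Finally, apply \eqref{cube} with the second lower bound on $W$ and the first one off $W$:
\begin{align*}
a\,\partial_tF+\LL_\eta F&=3V^2\big(a\,\partial_tV+\LL_\eta V\big)+\int_{|u|<\eta}\Psi(V,h(u))\,\mu(\di u)\\
&\ge3V^2\Big(a\,\partial_tV+\LL_\eta V+\int_W|h|\,\di\mu\Big)-\mu(W)V^3 .
\end{align*}
By \eqref{sum}, the right-hand side is at least $-\theta F$. \qed

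\end{document}
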